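\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsthm,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Discrete Dubins Paths by Rearrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Eriksson-Bique, Kirkpatrick and Polishchuk defined a polygonal version of bounded curvature. They showed that any two configurations are joined by a shortest path made of an arc, a segment and an arc, or of at most three arcs, where an arc is a piece of a regular polygon.

We give a short proof of this theorem. We write a path as a chain of unit edges with extra vectors inserted between them. The inserted vectors can be moved around, and the triangle inequality leaves at most two of them. One perturbation, applied to a pair of adjacent edges, then shows that the rest of the path consists of arcs. Dubins' theorem on smooth paths follows in the limit.
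\end{abstract}

\section{Introduction}
A vehicle that moves forward with a bounded turning radius has a shortest route consisting of two circular arcs joined by a segment, or of three circular arcs~\cite{Dubins}. Eriksson-Bique, Kirkpatrick and Polishchuk~\cite{EKP} found the same structure for routes that are polygonal. The purpose of this note is to prove their theorem by a simpler argument. We begin by recalling their model.

\paragraph{The constraints}
Fix an integer $N\ge4$, the angle $\theta=2\pi/N$, and a length $\ell>0$. We treat edges as vectors. An edge is \emph{short} if its length is less than $\ell$, and \emph{normal} if its length equals $\ell$. We write $\angle(x,y)\in[0,\pi]$ for the angle between nonzero vectors.

\begin{definition}\label{def:feasible}
A sequence of nonzero vectors $e_0,\dots,e_{m+1}$, with $e_0$ and $e_{m+1}$ normal, is \emph{feasible} if it satisfies the following.
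\begin{description}
\item[Turn constraints:] $\angle(e_i,e_{i+1})\le\theta$ for all $i$.
\item[Length constraints:] of two consecutive vectors, at most one is short.
\item[Turn-over-length constraints:] $\angle(e_{i-1},e_{i+1})\le\theta$ whenever $e_i$ is short.
\end{description}
\end{definition}

In~\cite{EKP} the last constraint is waived when the turns at the two ends of $e_i$ are opposite. It then follows from the turn constraints, so the definitions agree.

We use two simple facts. First, merging two consecutive vectors of equal direction among $e_1,\dots,e_m$ preserves feasibility, because the merged vector is not short. Second, \emph{moving a signed turn towards zero violates no constraint}. Indeed, the constraints on consecutive signed turns have the form $|\sigma|,|\tau|,|\sigma+\tau|\le\theta$, and if $\tau'$ lies between $0$ and $\tau$, then $\sigma+\tau'$ lies between $\sigma$ and $\sigma+\tau$.

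\paragraph{Start and end}
A \emph{configuration} consists of a point and a vector of length $\ell$. Fix two configurations $(u,U)$ and $(v,V)$. A polygonal path from $u$ to $v$ with edges $e_1,\dots,e_m$, $m\ge0$, is \emph{feasible} if the sequence $U,e_1,\dots,e_m,V$ is feasible.\footnote{In~\cite{EKP}, $U$ and $V$ are attached one at a time. This can matter only for a path with at most one edge. If such a path is admitted, it is shortest and already has the form claimed in Theorem~\ref{thm:main}.} We regard $U$ and $V$ as the outer neighbors of the first and last edges, so the path has turns at $u$ and $v$ too. A \emph{discrete Dubins path} is a feasible path of minimum length. Until Section~\ref{sec:smooth} we scale so that $\ell=1$.

\subsection{Related work}
Dubins' theorem~\cite{Dubins} has been reproved by optimal control~\cite{Johnson,ST,BCL} and by geometric and variational arguments~\cite{AKR}, and extended to vehicles that can reverse~\cite{RS}. The discrete theorem is Theorem~5.1 of~\cite{EKP}; its authors return to the inflection-free case in~\cite{EKP2}. The proof in~\cite{EKP} is the only proof of the full discrete theorem that we know. It uses fourteen lemmas, five of them proved in appendices, to study long edges, inflection edges and ``bridges'', and then excludes forbidden patterns of arcs and bridges one by one.

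Several of our steps have precursors there: shortcutting a corner~\cite[Lemmas~2.1 and~2.2]{EKP}, splitting a normal piece off a long edge~\cite[Lemma~2.5]{EKP}, trading length between distant edges by the triangle inequality~\cite[Lemma~2.8]{EKP}, and flexing a path without changing its length~\cite[Lemma~3.5]{EKP}. The use of compactness for existence, and of a limit to recover Dubins' theorem, also follows~\cite{EKP}. What we add is the decomposition into a frame and inserts, and its use together with a two-edge perturbation in place of the pattern analysis. No result of the papers above is assumed.

\subsection{Our approach}
The endpoint and the length of a path do not depend on the order of its edges. To exploit this, we separate the unit edges that the path needs for turning, the \emph{frame}, from the remaining vectors, the \emph{inserts} (Section~\ref{sec:frames}). An insert may be placed wherever the frame admits its direction. It follows that two inserts suffice, and that if there are two, both are small enough to be absorbed into neighboring arcs (Section~\ref{sec:edges}).

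What remains is to show that the frame turns by the full angle $\theta$ at nearly every vertex. Where it does not, the two incident edges can be spread apart, and this leads to a better path (Section~\ref{sec:arcs}). We then read off the structure of the path (Theorem~\ref{thm:main}) and pass to the smooth limit (Theorem~\ref{thm:smooth}).

\section{Frames and inserts}\label{sec:frames}

\begin{definition}
A \emph{frame} is a sequence of unit vectors $f_0=U,f_1,\dots,f_n,f_{n+1}=V$, $n\ge0$, with $\angle(f_j,f_{j+1})\le\theta$ for all $j$. Its $j$th \emph{fan} $K_j$ consists of $0$ and all vectors within angle $\theta$ of both $f_j$ and $f_{j+1}$. A \emph{framed path} is a frame together with vectors $w_j\in K_j$, $0\le j\le n$, such that
\[
w_0+f_1+w_1+\dots+f_n+w_n=v-u .
\]
The nonzero $w_j$ are its \emph{inserts}, and its \emph{length} is $n+\sum_j|w_j|$.
\end{definition}

Following the nonzero terms of this sum in order gives a feasible path of the same length: only inserts can be short, and each insert lies between two consecutive frame vectors.

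Since $\theta\le\pi/2$, each fan $K_j$ is a closed convex cone, and it contains $f_j$ and $f_{j+1}$. Put
\[
\Gamma=K_0\cup\dots\cup K_n .
\]
The directions in $\Gamma$ form a connected subset of the circle. They include every direction through which the path turns.

\begin{lemma}\label{lem:exist}
A shortest framed path exists, and every shortest framed path is a discrete Dubins path.
\end{lemma}
\begin{proof}
Rotate $U$ in steps of $\theta$ through a full revolution, and continue until it is within $\theta$ of $V$. This gives a frame whose fans cover the plane, so one insert completes it to a framed path. A bound on the length bounds $n$, and for each $n$ the framed paths obeying the bound form a compact set. Hence a shortest framed path exists.

Now take any feasible path. The unit vectors along its non-short edges, together with $U$ and $V$, form a frame by Definition~\ref{def:feasible}. Let $w_j$ be the excess over $f_j$ of the edge that gave $f_j$, plus the short edge following that edge, if there is one. Both summands lie in $K_j$, so $w_j\in K_j$. By the triangle inequality this framed path is no longer than the given path.
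\end{proof}

\begin{definition}
A shortest framed path is \emph{lean} if it has the smallest possible $n$ and, subject to this, the fewest inserts.
\end{definition}

\section{Edges of lean paths}\label{sec:edges}

\subsection{Inserts are rare}
The following lemma is the main step of the proof.

\begin{lemma}\label{lem:sector}
If a shortest framed path has inserts $w,w'$ with different directions, then $\Gamma$ is a sector of angle strictly between $\pi$ and $2\pi$, and $w,w'$ lie on its two boundary rays.
\end{lemma}
\begin{proof}
Suppose that $x=tw+t'w'$ lies in some fan $K_j$, where $0<t,t'<1$. Shrink $w$ to $(1-t)w$ and $w'$ to $(1-t')w'$, and then add $x$ to $w_j$. The result is a framed path, and it is shorter because $|x|<t|w|+t'|w'|$. So no such $x$ lies in $\Gamma$.

In particular no such $x$ is $0$, so $w$ and $w'$ are not opposite. Also, $\Gamma$ misses the open convex angle between them. The directions of $\Gamma$ form a connected set that contains those of $w$ and $w'$, so $\Gamma$ is the whole complement of this angle.
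\end{proof}

\begin{lemma}\label{lem:two}
A lean path has at most two inserts. If it has two, then their directions differ, $\Gamma\ne\mathbb R^2$, and the turning angles between them add up to more than $\pi$.
\end{lemma}
\begin{proof}
If two inserts had the same direction, we could remove one and add it to the other, reducing the number of inserts. So Lemma~\ref{lem:sector} applies to every pair of inserts. The sector $\Gamma$ has only two boundary rays, and to get from one to the other the path must turn through all of $\Gamma$.
\end{proof}

\subsection{Plain and special edges}
Fix a lean path, and let $P$ be the polygonal path obtained from it by merging consecutive edges of equal direction. An edge of $P$ is \emph{special} if it contains an insert, and \emph{plain} otherwise. By Lemma~\ref{lem:two} there are at most two special edges, and they are not adjacent.

\begin{lemma}\label{lem:plain}
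Every plain edge is normal. The turns at its two ends are nonzero and have the same sense.
\end{lemma}
\begin{proof}
Let $f_i$ be a frame vector in a plain edge. Let $g$ and $h$ be the nonzero vectors just before and just after it in the list $f_0,w_0,f_1,\dots,w_n,f_{n+1}$. It suffices to prove that $\angle(g,h)>\theta$. The two turns at $f_i$, each at most $\theta$, are then nonzero and of the same sense, and so $f_i$ is the entire edge.

Suppose that $\angle(g,h)\le\theta$. Since $2\theta\le\pi$, Lemma~\ref{lem:two} shows that $g$ and $h$ are not both inserts. If neither is, remove $f_i$ from the frame and use it as the insert between $f_{i-1}$ and $f_{i+1}$. This keeps the length and reduces $n$, a contradiction.

So, by symmetry, $g=f_{i-1}$ and $h=w_i$. Both $f_i$ and $w_i$ are within $\theta$ of $f_{i-1}$ and of $f_{i+1}$. By convexity, so is $x=f_i+w_i$. Moreover $1\le|x|<1+|w_i|$, because $\angle(f_i,w_i)$ is at most $\pi/2$ and, the edge being plain, is not zero. Replacing $f_i$ by $x/|x|$ and $w_i$ by $x-x/|x|$ gives a shorter framed path, again a contradiction.
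\end{proof}

\begin{lemma}\label{lem:special}
Suppose that $P$ has two special edges, and let $s$ be one of them. If the turn equals $\theta$ at exactly $k$ of the two ends of $s$, then $|s|\le k$.
\end{lemma}
\begin{proof}
Both neighbors of $s$ are frame vectors. Suppose that $|s|>k$. If $k>0$, divide $s$ afresh, taking a frame vector at each of the $k$ ends and the rest as the insert. If $k=0$, keep the given division. In either case we have a shortest framed path in which the insert in $s$ makes an angle less than $\theta$ with both adjacent frame vectors. This insert is interior to its fan, whereas Lemma~\ref{lem:sector} puts it on the boundary of the union of the fans.
\end{proof}

\section{Discrete arcs}\label{sec:arcs}

\begin{definition}
An \emph{arc} is a subpath of the boundary of a regular $N$-gon with side $\ell$; its ends need not be corners. A vertex of $P$ is \emph{slack} if it joins two plain edges and the turn there is less than $\theta$. A \emph{run} is a maximal sequence of consecutive plain edges with no slack vertex between them.
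\end{definition}

By Lemma~\ref{lem:plain}, a run follows a regular $N$-gon, and all its turns, including those at its two ends, have the same sense. We first check that it cannot go too far around.

\begin{lemma}\label{lem:loop}
A run has at most $N$ edges. If it has exactly $N$, the turns at its two ends add up to less than $\theta$. Consequently, if one end of a run is slack, the total turn from the edge before the run to the edge after it is less than $2\pi$.
\end{lemma}
\begin{proof}
If one of the first two claims fails, some $N$ consecutive edges of a run have end turns $\tau,\tau'\in(0,\theta]$ with $\tau+\tau'\ge\theta$. The path then turns through all directions, so $\Gamma=\mathbb R^2$. By Lemma~\ref{lem:two} it has at most one insert, and hence at most one short edge.

The $N$ edges sum to zero. Delete them. Their two neighbors now meet with the turn $\tau+\tau'-\theta\in[0,\min(\tau,\tau')]$, in the same sense as before. So the new path is feasible and shorter, a contradiction.

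For the last claim, a run of $k$ edges with end turns $\tau,\tau'$ has total turn $(k-1)\theta+\tau+\tau'$. Here $\tau+\tau'<2\theta$ if one end is slack, and $\tau+\tau'<\theta$ if $k=N$.
\end{proof}

\subsection{Freedom at a slack vertex}

\begin{lemma}\label{lem:spread}
Let the edges $a,b$ meet at a slack vertex, and let $x$ satisfy $x\cdot a<0$ and $x\cdot b<0$. For all small $\eps>0$ we have
\[
a+b+\eps x=a'+b',
\]
where $a',b'$ are obtained by rotating $a,b$ away from each other through positive angles that tend to $0$ with $\eps$.
\end{lemma}
\begin{proof}
Let $a,b$ have direction angles $\alpha,\beta$, where we may assume $0<\beta-\alpha<\theta$. Write $\perp$ for rotation by $\pi/2$. The sum of two unit vectors, as a function of their angles, has the independent partial derivatives $a^\perp,b^\perp$ at $(\alpha,\beta)$. By the inverse function theorem the equation has a solution depending smoothly on $\eps$, and $\dot\alpha\,a^\perp+\dot\beta\,b^\perp=x$ at $\eps=0$. Taking inner products with $b$ and with $a$ gives
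\[
\dot\alpha\sin(\beta-\alpha)=x\cdot b<0,\qquad
\dot\beta\sin(\beta-\alpha)=-x\cdot a>0 .\qedhere
\]
\end{proof}

We call the replacement of $a,b$ by $a',b'$ \emph{spreading the vertex by $\eps x$}. For small $\eps$ the turn between these two normal edges stays below $\theta$. The two neighboring turns strictly decrease, by Lemma~\ref{lem:plain}. So the sequence of edges remains feasible, while its sum changes by $\eps x$. It also remains feasible if a short edge with the direction of $a$ or $b$ is placed between $a'$ and $b'$.

\subsection{Slack vertices are rare}
The displacement caused by spreading can be cancelled either at a special edge or at another slack vertex.

\begin{lemma}\label{lem:noslack}
If $P$ has a special edge, then it has no slack vertex.
\end{lemma}
\begin{proof}
Otherwise some run has a slack vertex at one end and a special edge $s$ at the other. Let $a,b$ be the edges at the slack vertex, and put $e=s/|s|$. The turns along the run, including those at its ends, are nonzero, have one sense, and total less than $2\pi$ by Lemma~\ref{lem:loop}. So $e$ is outside the cone spanned by $a$ and $b$.

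Since $\angle(a,b)<\pi/2$, that cone contains every vector within angle $\angle(a,b)$ of both $a$ and $b$. After exchanging the names $a,b$ if necessary, we therefore have $e\cdot a<b\cdot a$. Also $e\cdot b<b\cdot b$. Hence, for some $t\in(0,1)$ close to $1$, the vector $x=e-tb$ satisfies $x\cdot a<0$ and $x\cdot b<0$.

Shorten the insert in $s$ by $\eps$, which keeps it in its fan. Then spread the slack vertex by $\eps x$, and place the edge $\eps tb$ between $a'$ and $b'$. The new sequence is feasible, and its sum has changed by $-\eps e+\eps x+\eps tb=0$. Its length has dropped by $\eps(1-t)$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:fewslack}
If the lean path has no insert, it can be chosen so that any two slack vertices are the ends of one edge. In particular there are then at most two slack vertices.
\end{lemma}
\begin{proof}
The frames with the same $n$ and with $f_1+\dots+f_n=v-u$ form a compact set, and all of them are lean paths. Choose one whose sequence of turns $\angle(f_0,f_1),\dots,\angle(f_n,f_{n+1})$ is lexicographically least. By Lemma~\ref{lem:plain} all its turns have the same sense.

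Suppose that two slack vertices are at least two edges apart, and take such a pair as close together as possible. Let $a,b$ be the edges at the first vertex and $c,d$ those at the second, in path order. The total turn from $a$ to $d$ is less than $2\pi$. Indeed, if no slack vertex lies between the two, this is Lemma~\ref{lem:loop}. Otherwise the choice of the pair forces $b$ and $c$ to be adjacent, and the total turn is less than $3\theta$.

So the cone spanned by $a,b$ and the cone spanned by $c,d$ meet only at $0$. Both have angle less than $\pi$, so a line through $0$ separates them strictly. That is, some $x$ satisfies
\[
x\cdot a,\ x\cdot b\ <\ 0\ <\ x\cdot c,\ x\cdot d .
\]
Spread the first vertex by $\eps x$ and the second by $-\eps x$. This gives another frame in our compact set. The first turn to change is the one at the start of $a$, and it decreases. This contradicts the choice of the frame.
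\end{proof}

\section{Structure and type of a discrete Dubins path}\label{sec:type}
The authors of~\cite{EKP} record the structure of a path by its \emph{type}, defined as follows. Consider the inclusion-maximal arcs contained in the path, which may overlap. Such an arc is labeled $A$ if it bends, if it is a whole normal edge, or if it reaches $u$ or $v$ and the turn there is $\theta$.\footnote{For a path that is a single short edge, \cite{EKP} asks for the turn $\theta$ at both ends. Its type is $A$ or $B$ in any case.} The segments left uncovered are labeled $B$. The type is the sequence of labels. We prove the theorem in this finer form too.

\begin{theorem}[{\cite[Theorem~5.1]{EKP}}]\label{thm:main}
Any two configurations are joined by a discrete Dubins path that is a concatenation of an arc, a segment and an arc, or of three arcs, where some pieces may be absent. Unless the path is a single point, its type is one of $B$, $A$, $AB$, $BA$, $AA$, $ABA$, $AAA$.
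\end{theorem}
\begin{proof}
Let $P$ come from a lean path, chosen as in Lemma~\ref{lem:fewslack} if there is no insert. It is a discrete Dubins path by Lemma~\ref{lem:exist}. If it has no special edge, it consists of at most three runs. These are its maximal arcs, and we are done.

Otherwise, by Lemmas~\ref{lem:two} and~\ref{lem:noslack},
\[
P=R_0\,s_1\,R_1\qquad\text{or}\qquad P=R_0\,s_1\,R_1\,s_2\,R_2 ,
\]
where the $s_i$ are the special edges and the $R_i$ are runs, except that the first and the last may be just the points $u$ and $v$. Wherever $R_i$ meets a special edge $s$ at a turn of $\theta$, \emph{prolong} $R_i$ along $s$ by the length $\min(1,|s|)$.

The prolonged $R_i$ still follows a regular $N$-gon, by Lemma~\ref{lem:plain}. It also has at most $N$ edges: a run of $N$ edges is not prolonged (Lemma~\ref{lem:loop}), and a run of $N-1$ edges is not prolonged at both ends, since $s_1$ and $s_2$ have different directions. So it is an arc. With one special edge, the two arcs cover all of $P$ except for at most one segment of $s_1$. With two special edges, the three arcs cover all of $P$, by Lemma~\ref{lem:special}. Trimming overlaps gives the required concatenation.

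It remains to read off the type. A special edge cannot be an inner edge of an arc: if it is normal, it is an insert, so its neighbors make an angle at most $\theta$ rather than $2\theta$. Also, every internal vertex of $P$ is an end of a plain edge. Hence the maximal arcs not contained in a special edge are exactly the prolonged runs, and they are labeled $A$. A prolongation of the point $u$ or $v$ is either contained in one of these or labeled $A$ itself. The only other possible label $A$ is on a normal special edge along which nothing was prolonged. By Lemma~\ref{lem:special} this occurs only when there is one special edge, and the label then replaces the $B$. So the type is a subsequence of $ABA$ or of $AAA$.
\end{proof}

\section{Smooth paths}\label{sec:smooth}
Call a $C^1$ path $\gamma$, parameterized by arclength, \emph{admissible} if $\angle(\gamma'(s),\gamma'(t))\le|s-t|$ for all $s,t$. In~\cite{EKP} such a path is discretized by inscribing a polygon, which requires estimates on chords. We sample the tangent instead and let the endpoint move slightly.

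\begin{theorem}[\cite{Dubins}]\label{thm:smooth}
Let $u,v$ be points and $U,V$ unit vectors. Among the admissible paths that leave $u$ in direction $U$ and reach $v$ in direction $V$, there is a shortest one that consists of an arc, a segment and an arc, or of three arcs. Here the arcs lie on unit circles, and some pieces may be absent.
\end{theorem}
\begin{proof}
Admissible paths exist: join the left-turning unit circles of the two configurations by a common tangent. Let $L$ be the infimum of their lengths, and take admissible paths $\gamma_N$ with lengths $L_N\to L$.

Put $\theta=\ell=2\pi/N$, and consider the polygonal path from $u$ with edges $\ell\gamma_N'(i\ell)$, $1\le i\le\lfloor L_N/\ell\rfloor$. Its edges are normal, and its turns, including those from $U$ and to $V$, are at most $\theta$. Since $\gamma_N'$ is $1$-Lipschitz, its endpoint $v_N$ satisfies $|v_N-v|\le\ell L_N+\ell$. Theorem~\ref{thm:main} now gives a three-piece feasible path $P_N$ from $(u,\ell U)$ to $(v_N,\ell V)$ of length at most $L_N$.

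Follow the direction angle of $P_N$ as a function of arclength. Along an arc it jumps by $\ell$, with a fixed sign, at intervals of length $\ell$. Along a segment it is constant. Between pieces, and at the two ends, it jumps by at most $\ell$. So it is within $O(\ell)$ of a continuous function $\varphi_N$ that starts at the angle of $U$ and has three linear pieces, with slopes $(\pm1,0,\pm1)$ or $(\pm1,\pm1,\pm1)$.

Pass to a subsequence along which the slopes are fixed and the lengths of the pieces converge, and let $\varphi$ be the limit function. The path $t\mapsto u+\int_0^t(\cos\varphi,\sin\varphi)$ is admissible and has the required shape. It ends at $\lim v_N=v$ in direction $V$, and its length is at most $L$.
\end{proof}

\section{Conclusion}
In this proof the two shapes of a Dubins path correspond to the number of inserts. With at most one insert the path is an arc, a segment and an arc; this includes the case of Lemma~\ref{lem:fewslack}, where a middle run is a single edge. Three arcs are needed only when there are two inserts. These lie on the boundary rays of a sector of angle greater than $\pi$, which is the discrete counterpart of Dubins' condition that the middle arc be longer than a semicircle.

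\end{document}
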